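\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\R^2_{\rm c}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ai}{\mathcal{A}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\pre}{\preceq}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title{A short proof of the tightness criteria\\ for random compact sets of cadlag paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freeman and Swart characterised tightness of random compact sets of cadlag paths, in the J1 and M1 topologies, in terms of rapid crossings of intervals. We prove their criteria directly from the definitions. Graphs of paths are parametrised monotonically by a single Cantor set, after which the classical Arzel\`a--Ascoli theorem supplies the compactness in both topologies. No Skorokhod modulus and no earlier compactness criterion for cadlag paths is used. The argument also shows that the M1 criterion, as originally stated, is not sufficient when time domains have gaps. We give a counterexample and the exact missing condition, which is void for paths defined on intervals.
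\end{abstract}

\noindent
{\it MSC 2020.} Primary: 60B10; Secondary: 60G07.\\
{\it Keywords.} Tightness, J1 topology, M1 topology, path space, Cantor set.

\tableofcontents

\section{Main results}

\subsection{Introduction}

Scaling limits such as the Brownian web \cite{FINR04} are random compact sets of paths, each with its own time domain. To prove convergence to such a limit one needs a tightness criterion. For continuous paths one was given in \cite{FINR04}, and for a space of paths with jumps in \cite{FP20}. Freeman and Swart \cite{FS25a} extended the J1 and M1 topologies of Skorokhod \cite{Sko56} to cadlag paths on arbitrary closed domains. The main theorem of their subsequent paper \cite[Thm~1.3]{FS25b} expresses tightness in these topologies through the probability that some path makes two crossings in quick succession. (For a single process, a stopping time criterion for M1 tightness has since been derived from the classical modulus criterion in \cite{SW26}.)

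The proof in \cite{FS25b}, which is the only one we know of, has three layers. The first is a compactness criterion for totally ordered compact sets, in terms of a `mismatch modulus' \cite[Thms 1.14 and 1.15]{FS25a}. From this comes a compactness criterion for paths, in terms of Skorokhod moduli \cite[Thm~1.12]{FS25a}. Finally, the moduli are translated into crossing events by way of an intermediate family of events and a spatial grid \cite[Lemmas 3.9--3.11]{FS25b}.

We replace all three layers by one construction. If paths cannot cross an interval and return in a very short time, then their graphs can be cut into a bounded number of consecutive small pieces. Cutting repeatedly parametrises all the graphs by the same space of infinite words, and these parametrisations are equicontinuous by construction. Since the space of words is totally disconnected, neither jumps nor gaps in the domain need any treatment. A uniform limit of the parametrisations then provides both the limit path and the correspondences which show convergence to it. The two topologies differ only in the check that the limit has the right shape at each fixed time.

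This check reveals that one of the four implications in \cite[Thm~1.3]{FS25b}, namely sufficiency in the M1 case, is false for general domains (Proposition~\ref{P:gap}). Theorem~\ref{T:tight} contains the other three as stated there, and the fourth as stated there for paths whose domains are intervals. For general domains it gives a necessary and sufficient condition for M1 tightness, so it covers every case in which the original assertion is true.

The ingredients have a long history. Fr\'echet \cite[\S87]{Fre06} related compactness of a set of continuous curves to cutting them into boundedly many small arcs. Aizenman and Burchard \cite{AB99} went from crossing estimates, through such cuttings and equicontinuous parametrisations, to tightness of random sets of continuous curves. The link between numbers of crossings and numbers of oscillations is familiar from, e.g., \cite{Jak97}. Our parametrisation is an order-preserving form of the Alexandroff--Hausdorff theorem that compact metric spaces are continuous images of the Cantor set \cite[Thm~4.18]{Kec95}. Regarding cadlag functions as continuous functions on a totally disconnected space goes back to Kolmogorov \cite{Kol56}, and parametrising filled graphs to Skorokhod \cite{Sko56}. The treatment of paths as ordered compact sets is that of \cite{FS25a}, where such sets are also parametrised, by cadlag functions on $[0,1]$. Our contribution is to combine these ideas into a direct proof, and to correct the M1 criterion.

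The rest of this section contains the definitions, the theorem and the counterexample. The proof is in Section~\ref{S:proof}. From \cite{FS25a,FS25b} we take only the setting needed to state the theorem.

\subsection{Path space}

Let $\ov\R:=[-\infty,\infty]$, and for $x,y\in\ov\R$ let $[x,y]$ be the closed interval with endpoints $x$ and $y$, in either order. Space-time is the compact metrisable space
\[
\Rc:=(\ov\R\times\R)\cup\{(\ast,-\infty),(\ast,\infty)\},
\]
in which $(x_n,t_n)\to(x,t)$ means that $t_n\to t$ and, in case $t$ is finite, also $x_n\to x$. We fix a metric $d$ for this topology.

A \emph{path} $\pi$ consists of a nonempty closed set $\hat I\subset\ov\R$ and values $\pi(t-),\pi(t+)\in\ov\R$ for each $t$ in the \emph{domain} $I:=\hat I\cap\R$. It is required that both values $\pi(s\pm)$ tend to $\pi(t-)$ when $s\in I$ tends to $t\in I$ strictly from below, and to $\pi(t+)$ when it does so strictly from above. The set of paths is denoted by $\Pi$. The \emph{closed graph}, which is also written $\pi$, and the \emph{filled graph} are
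\begin{equation}\label{graphs}
\begin{aligned}
\pi&:=\big\{(x,t):t\in I,\ x\in\{\pi(t-),\pi(t+)\}\big\}\cup\big\{(\ast,t):t\in\hat I\setminus I\big\},\\
\ov\pi&:=\big\{(x,t):t\in I,\ x\in[\pi(t-),\pi(t+)]\big\}\cup\big\{(\ast,t):t\in\hat I\setminus I\big\}.
\end{aligned}
\end{equation}
The points of a graph with a given time coordinate form a \emph{slice}. Both graphs carry a total order $\pre$: different slices are ordered by time, and $(x,t)\pre(y,t)$ if $x\in[\pi(t-),y]$. We write $\prec$ for the strict order.

A \emph{monotone correspondence} between two graphs $G_1,G_2$ is a set $C\subset G_1\times G_2$ that projects onto both factors and contains no two pairs $(z_1,z_2),(z_1',z_2')$ with $z_1\prec z_1'$ and $z_2'\prec z_2$. Throughout, we put $G(\pi):=\pi$ in the J1 case and $G(\pi):=\ov\pi$ in the M1 case. The \emph{J1} and \emph{M1 topologies} on $\Pi$ are then given by the metrics
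\begin{equation}\label{metric}
D(\pi_1,\pi_2):=\inf_C\sup_{(z_1,z_2)\in C}d(z_1,z_2),
\end{equation}
where $C$ runs over the monotone correspondences between $G(\pi_1)$ and $G(\pi_2)$.

\subsection{Tightness for random compact sets of paths}

For a metric space $E$, let $\Ki_+(E)$ be the set of its nonempty compact subsets, with the Hausdorff metric. We use three textbook facts \cite[Section~4.F]{Kec95}: $\Ki_+(E)$ is compact if $E$ is; the union of the members of a compact subset of $\Ki_+(E)$ is compact; and $\{K:K\cap F\neq\emptyset\}$ is closed in $\Ki_+(E)$ if $F$ is closed in $E$. By the first two, the laws of $\Ki_+(\Pi)$-valued random variables $(\Ai_\ga)_{\ga\in\Ga}$ are tight if and only if
\begin{equation}\label{contain}
\text{for each $\eta>0$ there is a compact $\Ci\subset\Pi$ with }\ \sup_{\ga\in\Ga}\P[\Ai_\ga\not\subset\Ci]\leq\eta.
\end{equation}

A \emph{chain} in a graph is a finite sequence $z_1\pre\dots\pre z_m$ of its points; we write $z_i=(x_i,t_i)$. It is a \emph{$(T,\de)$-chain} if all $t_i$ lie in $[-T,T]$ and $t_m-t_1\leq\de$. Two points $z_1\prec z_2$ of a graph are \emph{neighbours} if no point of that graph lies strictly between them. For $T,\eps>0$, $\de\geq0$ and $r\in\R$ we define three sets of paths.
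\begin{itemize}
\item $\Si^{\rm M}_{T,\de,\eps,r}$: the closed graph contains a $(T,\de)$-chain $z_1,z_2,z_3$ with
\[
x_1\vee x_3\leq r,\quad r+\eps\leq x_2\qquad\text{or}\qquad x_2\leq r,\quad r+\eps\leq x_1\wedge x_3.
\]
\item $\Si^{\rm J}_{T,\de,\eps,r}$: the closed graph contains a $(T,\de)$-chain $z_1,z_2,z_3$ with
\[
x_1\wedge x_3\leq r,\qquad r+\eps\leq x_2\leq r+2\eps,\qquad r+3\eps\leq x_1\vee x_3.
\]
\item $\Si^{\rm N}_{T,\de,\eps,r}$: the filled graph contains a $(T,\de)$-chain of two neighbours $z_1,z_2$ with
\[
x_1\wedge x_2\leq r,\qquad r+\eps\leq x_1\vee x_2.
\]
\end{itemize}
In each case we call the chain a \emph{witness}. The first two sets are those of \cite{FS25b}. The third consists of the paths that get over $[r,r+\eps]$ during a short gap in their domain. Indeed, points of $\ov\pi$ at finite times are neighbours precisely when $t_1<t_2$, the interval $(t_1,t_2)$ misses $I$, $x_1=\pi(t_1+)$ and $x_2=\pi(t_2-)$. In particular, a path whose domain is an interval never belongs to $\Si^{\rm N}_{T,\de,\eps,r}$.

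\begin{theorem}[Tightness criteria]\label{T:tight}
Give $\Pi$ the J1 or the M1 topology, and let $(\Ai_\ga)_{\ga\in\Ga}$ be any family of $\Ki_+(\Pi)$-valued random variables. For $\star\in\{{\rm M},{\rm J},{\rm N}\}$, say that condition $(\star)$ holds if
\[
\lim_{\de\to0}\,\sup_{\ga\in\Ga}\P\big[\Si^\star_{T,\de,\eps,r}\cap\Ai_\ga\neq\emptyset\big]=0\qquad\text{for all }T,\eps>0,\ r\in\R.
\]
\begin{itemize}
\item[\rm(a)] In the J1 case, the laws of the $\Ai_\ga$ are tight if and only if {\rm(M)} and {\rm(J)} hold.
\item[\rm(b)] In the M1 case, they are tight if and only if {\rm(M)} and {\rm(N)} hold. In particular, if the domains of all paths in the $\Ai_\ga$ are intervals, then {\rm(M)} alone is necessary and sufficient.
\end{itemize}
\end{theorem}

\subsection{Domains with gaps}

In \cite[Thm~1.3]{FS25b}, part (b) is stated for all domains without condition (N). The next result shows that (N) cannot be left out.

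\begin{prop}[A step across a shrinking gap]\label{P:gap}
Let $\pi_n$ be the path with $\hat I=\{0,1/n\}$, $\pi_n(0\pm)=0$ and $\pi_n(\frac1n\pm)=1$. The deterministic sets $\Ai_n:=\{\pi_n\}$ satisfy {\rm(M)}, but their laws are not tight in the M1 case.
\end{prop}

\begin{proof}
The paths are nondecreasing, so they lie in none of the sets $\Si^{\rm M}_{T,\de,\eps,r}$. If the laws were tight, then by (\ref{contain}) a subsequence of $(\pi_n)$ would have an M1 limit $\pi$. Since $\ov\pi_n=\{(0,0),(1,1/n)\}$, formula (\ref{metric}) forces $\ov\pi=\{(0,0),(1,0)\}$. This is impossible, because the slice of a filled graph at time $0$ is an interval.
\end{proof}

These paths converge in J1, and their M1 moduli vanish. Hence the comparison of the two topologies in \cite[Lemma~1.10]{FS25a} and the M1 case of \cite[Thm~1.12]{FS25a} also need a restriction on the domains. The example has no bearing on the results of \cite{FS25b} about non-crossing paths and weaves, where all domains are intervals.

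\section{Proof of the tightness criteria}\label{S:proof}

We treat the two topologies together. A \emph{test} is a tuple $q=(\star,T,\eps,r)$ with $T,\eps>0$ and $r\in\R$, where $\star\in\{{\rm M},{\rm J}\}$ in the J1 case and $\star\in\{{\rm M},{\rm N}\}$ in the M1 case. It is \emph{rational} if $T,\eps,r$ are. We abbreviate $\Si_q(\de):=\Si^\star_{T,\de,\eps,r}$. These sets increase with $\de$.

\emph{For every test, we may look for witnesses in $G(\pi)$.} This needs comment only for $\star={\rm M}$ and a witness in the filled graph, say with $x_1,x_3<x_2$. Move $z_1,z_3$ to the leftmost points of their slices and $z_2$ to the rightmost point of its slice. The new points lie in the closed graph and are still in order, since the slice of $z_2$ runs rightwards if $t_1=t_2$ and leftwards if $t_2=t_3$.

\subsection{Ordered graphs}

A total order on a subset $G$ of a compact metric space $E$ is \emph{closed} if $\{(z,z')\in G^2:z\pre z'\}$ is closed in $E^2$. Then $G$ is compact. Moreover, each nonempty compact $K\subset G$ has a least element, since the nested compact sets $\{z'\in K:z'\pre z\}$, $z\in K$, have a common point. Likewise it has a greatest element.

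The next lemma restates the definition of a path. It is close to \cite[Lemmas 1.2 and 1.8]{FS25a}, and we include the proof.

\begin{lemma}[Paths have closed orders]\label{L:order}
Take any nonempty $\hat I\subset\ov\R$ and any values $\pi(t\pm)\in\ov\R$ $(t\in\hat I\cap\R)$, and form the ordered set $G=G(\pi)$ as in (\ref{graphs}). These data define a path if and only if the order on $G$ is closed.
\end{lemma}

\begin{proof}
The data define a path precisely when $\hat I$ is closed and the following holds: points of $G$ whose times tend to $t$ strictly from below (above) converge to the first (last) point of the slice at $t$.

Assume this, and let $z_n\pre z_n'$, with times $t_n\leq t_n'$, converge to $z,z'$, with times $t\leq t'$. As slices are closed, $z,z'\in G$. If $t<t'$ then $z\pre z'$, so let $t=t'$. If $t_n<t$ infinitely often, then $z$ is first in its slice. If $t_n'>t$ infinitely often, then $z'$ is last. Otherwise $z_n,z_n'$ eventually lie in the slice at $t$, on which the order is closed. In each case $z\pre z'$.

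Conversely, if the order is closed, then $G$ and hence $\hat I$ are compact. Let $z$ be the first point of the slice at $t$. If the times of $z_n\in G$ tend to $t$ strictly from below, then $z_n\pre z$. So every cluster point of $(z_n)$ lies in that slice and is $\pre z$, which gives $z_n\to z$. Limits from above are symmetric.
\end{proof}

The following lemma will give both measurability and necessity in Theorem~\ref{T:tight}.

\begin{lemma}[Limits of witnesses]\label{L:wit}
Let $q$ be a test. If $\pi_n\in\Si_q(\de_n)$, $\pi_n\to\pi$ and $\de_n\to\de$, then $\pi\in\Si_q(\de)$. Moreover, $\Si_q(0)=\emptyset$.
\end{lemma}

\begin{proof}
Choose monotone correspondences between $G(\pi_n)$ and $G(\pi)$ for which the supremum in (\ref{metric}) tends to zero. Any $z_n\pre z_n'$ in $G(\pi_n)$ have partners in $G(\pi)$ that are in the same order (take equal partners if $z_n=z_n'$). By Lemma~\ref{L:order}, limits of chains in $G(\pi_n)$ are therefore chains in $G(\pi)$.

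Pass to a subsequence along which witnesses $(z_i^n)$ for $\pi_n$ converge to a chain $(z_i)$. The defining inequalities are not strict, so they hold in the limit. If $\star={\rm N}$, we must also see that $z_1,z_2$ are neighbours. Each $z\in\ov\pi$ is a limit of points $z^n\in\ov\pi_n$, and $z^n\pre z_1^n$ or $z_2^n\pre z^n$ for each $n$. Hence $z\pre z_1$ or $z_2\pre z$, as required.

A witness with $\de=0$ would lie in a single slice. But a slice is traversed monotonically, has at most two points in a closed graph, and contains no neighbours in a filled graph.
\end{proof}

\subsection{Parametrisation by words}

Given positive integers $N_1,N_2,\ldots$, let
\[
W:=\prod_{k\geq1}\{1,\dots,N_k\}.
\]
In the product topology $W$ is compact and metrisable, and its lexicographic order $\leq$ is closed. Call a chain \emph{$k$-spaced} if its consecutive points are at distance at least $1/k$.

\begin{lemma}[Monotone parametrisation]\label{L:param}
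Let $G\subset\Rc$ be a nonempty set with a closed total order, in which every $k$-spaced chain has at most $N_k$ points $(k\geq1)$. Then there is a nondecreasing surjection $f:W\to G$ such that $d(f(u),f(v))\leq2/k$ whenever $u$ and $v$ share their first $k$ letters.
\end{lemma}

\begin{proof}
Let $K\subset G$ be nonempty and compact, and let $k\geq1$. Put $z_1:=\min K$ and
\[
z_{i+1}:=\min\{z\in K:z_i\pre z,\ d(z_i,z)\geq1/k\}
\]
for as long as this set is nonempty. The process stops at some $z_m$ with $m\leq N_k$. Take the closures of the sets $\{z\in K:z_i\pre z\prec z_{i+1}\}$, $1\leq i\leq m$, with no upper constraint for $i=m$, and put $N_k-m$ copies of $\{z_1\}$ in front of them. This cuts $K$ into exactly $N_k$ nonempty compact pieces of diameter at most $2/k$. The pieces cover $K$, and each point of a piece is $\pre$ each point of any later piece.

Cut $G$ in this way with $k=1$, cut each of the resulting pieces with $k=2$, and so on. A word $u\in W$ selects a nested sequence of pieces; let $f(u)$ be their unique common point. Then $f$ is onto because the pieces cover, nondecreasing because they are in order, and satisfies the stated bound because they are small.
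\end{proof}

\subsection{Compactness criteria}

\begin{prop}[Compactness through crossings]\label{P:comp}
If $\Ci\subset\Pi$ is precompact, then for each test $q$
\begin{equation}\label{avoid}
\Ci\cap\Si_q(\de)=\emptyset\quad\text{for some }\de>0.
\end{equation}
Conversely, if (\ref{avoid}) holds for each rational test, then $\Ci$ is precompact.
\end{prop}

\begin{proof}
If (\ref{avoid}) fails, pick $\pi_n\in\Ci\cap\Si_q(1/n)$. By Lemma~\ref{L:wit} this sequence has no cluster point, so $\Ci$ is not precompact. From now on, assume (\ref{avoid}) for all rational tests.

\medskip\noindent
\emph{Step 1: for each $k$, the lengths of the $k$-spaced chains in the graphs $G(\pi)$, $\pi\in\Ci$, have a finite upper bound $N_k$.} If not, there are $k$-spaced chains $z_1^n\pre\dots\pre z_n^n$ in $G(\pi_n)$ with $\pi_n\in\Ci$. Along a diagonal subsequence, $z_i^n\to z_i=(x_i,t_i)$ for every $i$. Since $d(z_i,z_{i+1})\geq1/k$, the sequence $(z_i)$ does not converge, although the nondecreasing times $t_i$ have a limit $t\in\ov\R$. So $t$ is finite and $(x_i)$ does not converge. Choose rationals $T,\eps,r$ with
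\[
T>|t|,\qquad\liminf_ix_i<r<r+\eps<\limsup_ix_i.
\]
Given $\de>0$, there are $i<j<l$ with $x_i,x_l<r$, $x_j>r+\eps$, $-T<t_i\leq t_l<T$ and $t_l-t_i<\de$. For large $n$, the chain $z_i^n,z_j^n,z_l^n$ then witnesses $\pi_n\in\Si^{\rm M}_{T,\de,\eps,r}$. This contradicts (\ref{avoid}).

\medskip\noindent
\emph{Step 2: a candidate limit.} Let $(\pi_n)$ be any sequence in $\Ci$. By Step~1 and Lemmas \ref{L:order} and~\ref{L:param}, there are equicontinuous nondecreasing surjections $f_n:W\to G(\pi_n)$. By the Arzel\`a--Ascoli theorem, an equicontinuous sequence of maps between two compact metric spaces has a uniformly convergent subsequence. So we may assume that $f_n$ converges uniformly to a continuous map $f=(X,\tau):W\to\Rc$. Its time coordinate $\tau$ is nondecreasing.

Put $\hat I:=\tau(W)$. For finite $t\in\hat I$, the compact set $W_t:=\tau^{-1}(t)$ is of the form $\{u:a\leq u\leq b\}$, and we put
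\[
\pi(t-):=X(a),\qquad\pi(t+):=X(b).
\]

\medskip\noindent
\emph{Step 3: $f$ is a nondecreasing surjection onto $G(\pi)$.} It suffices to check this on $W_t$ for each finite $t\in\hat I$. Fix a rational $T>|t|$. For any $\de>0$, the image under $f_n$ of a given chain in $W_t$ is a $(T,\de)$-chain in $G(\pi_n)$ once $n$ is large. We use this three times.

\smallskip
\emph{Order.} If $u\leq v\leq w$ in $W_t$, then $X(v)\in[X(u),X(w)]$. Otherwise a rational interval $[r,r+\eps]$ strictly separates $X(v)$ from the other two values. For each $\de>0$, the chain $f_n(u),f_n(v),f_n(w)$ then eventually witnesses $\pi_n\in\Si^{\rm M}_{T,\de,\eps,r}$, contrary to (\ref{avoid}). In particular, $X(v)\in[X(a),X(b)]$ and $X(u)\in[X(a),X(v)]$ for all $u\leq v$ in $W_t$. Thus $X$ moves monotonically from $\pi(t-)$ to $\pi(t+)$ on $W_t$.

\smallskip
\emph{Range in the J1 case.} We claim that $X(W_t)=\{X(a),X(b)\}$. If some $X(u)$ with $u\in W_t$ lies strictly between these values, take a small rational $\eps>0$ and a rational $r$ with $r+\eps<X(u)<r+2\eps$, so that $[r,r+3\eps]$ lies strictly between them too. For each $\de>0$, the chain $f_n(a),f_n(u),f_n(b)$ eventually witnesses $\pi_n\in\Si^{\rm J}_{T,\de,\eps,r}$, contrary to (\ref{avoid}).

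\smallskip
\emph{Range in the M1 case.} We claim that $X(W_t)=[X(a),X(b)]$. Suppose that a value $y$ is missed, where by symmetry $X(a)<y<X(b)$. Let $u$ be the greatest word in $W_t$ with $X(u)\leq y$, and $v$ the least with $X(v)\geq y$. There are rationals with $X(u)<r<r+\eps<X(v)$. Also $u<v$, and no word lies strictly between them. As $f_n$ is nondecreasing and onto, $f_n(u)$ and $f_n(v)$ are neighbours in $\ov\pi_n$ as soon as they differ. For each $\de>0$ they eventually witness $\pi_n\in\Si^{\rm N}_{T,\de,\eps,r}$, contrary to (\ref{avoid}).

\medskip\noindent
\emph{Step 4: convergence.} By Step~3, the order relation of $G(\pi)$ is $\{(f(u),f(v)):u\leq v\}$. This is a continuous image of a compact set, so $\pi$ is a path by Lemma~\ref{L:order}. Since $f_n$ and $f$ are nondecreasing surjections, $\{(f_n(u),f(u)):u\in W\}$ is a monotone correspondence between $G(\pi_n)$ and $G(\pi)$. Therefore
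\[
D(\pi_n,\pi)\leq\sup_{u\in W}d\big(f_n(u),f(u)\big)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Tightness criteria}

What remains is the usual passage from compactness to tightness, as in \cite[Thm~3.7]{FS25b}.

\begin{proof}[Proof of Theorem~\ref{T:tight}]
By Lemma~\ref{L:wit} each $\Si_q(\de)$ is closed, so the events below are measurable. We have to show that (\ref{contain}) is equivalent to
\begin{equation}\label{goal}
\lim_{\de\to0}\,\sup_{\ga\in\Ga}\P[\Si_q(\de)\cap\Ai_\ga\neq\emptyset]=0\qquad\text{for every test }q.
\end{equation}
Let $\eta>0$. A compact set $\Ci$ as in (\ref{contain}) misses $\Si_q(\de)$ for all small $\de$, by Proposition~\ref{P:comp}. For such $\de$ the supremum in (\ref{goal}) is at most $\eta$. So (\ref{contain}) implies (\ref{goal}).

Conversely, assume (\ref{goal}). List the rational tests as $q_1,q_2,\ldots$ and choose $\de_j>0$ such that $\P[\Si_{q_j}(\de_j)\cap\Ai_\ga\neq\emptyset]\leq\eta2^{-j}$ for all $\ga$. By Proposition~\ref{P:comp}, the closure $\Ci$ of $\Pi\setminus\bigcup_j\Si_{q_j}(\de_j)$ is compact, and $\P[\Ai_\ga\not\subset\Ci]\leq\sum_j\eta2^{-j}=\eta$ for all $\ga$.
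\end{proof}

\end{document}
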